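\documentclass{article}
\title{Euler's theorem for universal cycles on thick families of $k$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{blockthm}{Block Theorem}
\newtheorem*{gjko}{Theorem (Glock, Joos, K\"uhn, and Osthus)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-sets is $c$-thick if each of its members lies in a clique on $c$ symbols. We show that, for some constant $c=c(k)$, a $c$-thick family has a universal cycle (a tight Euler tour) if and only if it is connected and satisfies explicit congruences modulo $k$. Nothing is assumed about density, regularity, or expansion. The theorem contains the Chung--Diaconis--Graham conjecture and its extension to quasirandom hypergraphs, and its proof does not use the existence of designs. It also applies to sparse families, such as skeleta of polytopes and manifolds. Finally, it shows that any string on $m$ symbols whose windows are distinct $k$-sets can be continued to a universal cycle on the $k$-subsets of $m+O_k(1)$ symbols.
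\end{abstract}

\section{Introduction}

Write the string $0123402413$ around a circle. Its ten pairs of neighboring symbols are the ten $2$-subsets of $\{0,1,2,3,4\}$. In general, let $H$ be a finite nonempty family of $k$-sets of symbols, whose members we call \emph{edges}. A \emph{universal cycle}, or \emph{ucycle}, on $H$ is a cyclic string whose windows of $k$ consecutive symbols, read as sets, list the edges of $H$ once each. It is also called a tight Euler tour of $H$. Each occurrence of a symbol belongs to $k$ windows, so a ucycle can exist only if $k$ divides every \emph{degree}, that is, the number of edges containing any given symbol. For $k=2$, Euler's theorem says that this condition and connectedness are enough.

Chung, Diaconis, and Graham \cite{CDG} considered the family of all $k$-subsets of $[n]=\{0,\dots,n-1\}$. They conjectured that it has a ucycle whenever $k\mid\binom{n-1}{k-1}$ and $n$ is large in terms of $k$. Jackson \cite{J} settled $k=3$, and $k=4$ for odd $n$. Hurlbert \cite{Hu} settled $k=6$ for $n$ prime to $6$. In 2012, Rudoy \cite{Ru} proposed building large ucycles inductively out of smaller ones, and used this idea to reduce the remaining cases with $k=4$ to two base cases. The conjecture was proved in 2018 by a different route \cite{GJKO}.

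\begin{gjko}
Every sufficiently large quasirandom family of $k$-sets of fixed positive density, with all degrees divisible by $k$, has a ucycle.
\end{gjko}

The proof rests on the existence theorem for hypergraph $F$-designs \cite{GKLO}. Later, Piga and Sanhueza-Matamala \cite{PS}, for $k=3$, and Lo, Piga, and Sanhueza-Matamala \cite{LPS}, for all $k$, reached the same conclusion when every $(k-1)$-subset of $[n]$ lies in at least $(2/3+o(1))n$ edges.

All of these results concern dense families, whereas Euler's theorem concerns all graphs. An unrestricted analogue is not to be expected, because Lonc, Naroski, and Rz\k{a}\.{z}ewski \cite{LNR} showed that the existence of a ucycle is NP-complete already for $k=3$. We show that one local hypothesis removes this difficulty.

A \emph{clique} of $H$ is a set of symbols all of whose $k$-subsets are edges. We call $H$ \emph{$c$-thick} if every edge lies in a clique of size $c$. Two edges are \emph{adjacent} if they share $k-1$ symbols, and $H$ is \emph{connected} if any two edges are joined by a chain of adjacent edges.

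A \emph{potential} on $H$ consists of a function $f_e:e\to\Z_k$ for each edge $e$, subject to the following rule. If $e$ and $e'$ are adjacent, then $f_e-f_{e'}$ is constant on $e\cap e'$, and this constant is even when $k$ is even. The \emph{total} of the potential is
$$\sum_{e\in H}\ \sum_{x\in e}f_e(x)\ \in\ \Z_k .$$

\begin{main}
For every $k\ge3$ there is a constant $c=c(k)$ such that a $c$-thick family of $k$-sets has a ucycle if and only if it is connected and every potential on it has total $0$.
\end{main}

For $k=2$ these are Euler's two conditions. For fixed $k$ they can be tested in polynomial time. The condition on potentials implies that all degrees are divisible by $k$, and Section \ref{examples} shows that it can be strictly stronger. In the following applications the two are equivalent. Here and below $k\ge 3$, and $c\ge3k$ is the constant of the Main Theorem.

Say that a symbol $v$ \emph{dominates} a set $W$ if $v\notin W$ and $S\cup\{v\}$ is an edge for every $(k-1)$-subset $S$ of $W$.

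\begin{cor}\label{dom}
Suppose that every set of at most $c$ symbols is dominated by some symbol. Then $H$ has a ucycle if and only if all its degrees are divisible by $k$.
\end{cor}

The quasirandomness condition of \cite{GJKO} gives linearly many dominating symbols for every set of bounded size. So Corollary \ref{dom} contains the theorem above, and with it the conjecture of Chung, Diaconis, and Graham. It also applies to an \emph{arbitrary} family to which we add $c+1$ new symbols and all the $k$-sets that meet them. This gives an inductive step of the kind Rudoy sought, for every $k$.

\begin{cor}\label{complete}
Let $S$ be a string over $[m]$, of length at least $k$, whose windows are distinct $k$-sets. If $n>m+c+k$ and $k\mid\binom{n-1}{k-1}$, then some ucycle on the $k$-subsets of $[n]$ begins with $S$. In particular, there is one infinite string whose first $\binom nk$ symbols form a ucycle on the $k$-subsets of $[n]$, for every $n$ in an infinite arithmetic progression.
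\end{cor}

Recall that a pure simplicial complex is \emph{strongly connected} if any two of its facets are joined by a chain of facets, with consecutive ones differing in one vertex.

\begin{cor}\label{complex}
Let $X$ be a finite pure simplicial complex whose facets have at least $c$ vertices. Suppose that $H^1(X;\Z_k)=0$, and that $X$ and the links of its $1$-simplices are strongly connected. Then the simplices of $X$ with $k$ vertices have a ucycle if and only if every vertex lies in a multiple of $k$ of them.
\end{cor}

The hypotheses hold for every pure shellable complex with facets of this size \cite{Bj}. This covers the independent $k$-sets of any matroid of rank at least $c$, and the $k$-vertex faces of any simplicial polytope of dimension at least $c$. They also hold for triangulations of closed connected manifolds of dimension at least $c-1$ with $H^1(X;\Z_k)=0$.

To prove the Main Theorem we choose an ordering of each edge in such a way that the ends of the orderings match up. The condition on potentials says exactly that this can be done if negative multiplicities are allowed (Section \ref{potentials}). Ramsey's theorem splits $H$ into blocks of bounded size, arranged in $k+1$ levels, and inside a block we can pass from a fractional solution to a true one (Section \ref{blocks}). Unboundedly many blocks may rest on the same part of a lower level, so we use discrepancy theory to make their side effects cancel (Sections \ref{rounding} and \ref{proof}).

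Several ingredients are borrowed. The rounding method is that of Beck and Fiala \cite{BF}. The octahedral identity (\ref{octa}) comes from the theory of integral designs \cite{GJ,W}, and octahedra are also central in Keevash's work \cite{K}. Cancelling the loose ends of trails with small gadgets is an idea from \cite{PS,LPS}. Securing connectedness by visiting every ordered $(k-1)$-set is an idea from \cite{GJKO}.

\section{Definitions}

\subsection{General}
The letter $C$ denotes a positive constant that depends only on $k$ and may change from line to line. We write $P_h(A)$ for the family of $h$-subsets of $A$, $S\cdot T$ for the concatenation of two strings, and $\overline T$ for the reversal of $T$.

A \textbf{face} of a family of edges is a $(k-1)$-subset of one of its edges. A \textbf{node} is a string that lists the symbols of a face, and an \textbf{ordering} of an edge is a string that lists the symbols of that edge. The ordering $x_1\cdots x_k$ \textbf{starts} at the node $x_1\cdots x_{k-1}$ and \textbf{ends} at the node $x_2\cdots x_k$.

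Since $k\ge3$, no node equals its reversal. Let $\N$ contain one node from each pair $\{T,\overline T\}$. For $T\in\N$, let $[T]$ be the corresponding standard basis vector of $\Z^{\N}$, and put $[\overline T]=-[T]$. The \textbf{boundary} of an ordering $\pi=x_1\cdots x_k$ is
$$\partial\pi=[x_2\cdots x_k]-[x_1\cdots x_{k-1}].$$
We have $\partial\overline\pi=\partial\pi$, and the boundaries of the $k$ rotations of $\pi$ add up to $0$.

\subsection{Weightings}
A \textbf{weighting} of a set $E$ of edges is a formal real combination of orderings of edges in $E$. We extend $\partial$ linearly to weightings. A weighting is \textbf{unit} if the weights of the $k!$ orderings of each edge of $E$ add up to $1$, and \textbf{null} if they add up to $0$. It is \textbf{integral} if all its weights are integers. The \textbf{uniform} weighting gives each ordering weight $1/k!$; its boundary is $0$.

An \textbf{arrangement} is a unit weighting with weights $0$ and $1$, in other words a choice of one ordering of each edge. A \textbf{signed cycle} is an integral unit weighting of $H$ with boundary $0$. The windows of a ucycle form a signed cycle.

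An arrangement \textbf{links} two nodes if they are equivalent under the equivalence relation generated by two rules: $T$ is equivalent to $\overline T$, and the start of each chosen ordering is equivalent to its end.

\subsection{From Arrangements to Cycles}
The usual proof of Euler's theorem gives the following.

\begin{lem}\label{euler}
If an arrangement of $H$ has boundary $0$ and links all nodes, then $H$ has a ucycle in which every node or its reversal occurs as a substring.
\end{lem}
\begin{proof}
Call an ordering \emph{allowed} if it or its reversal belongs to the arrangement. Take a longest string whose windows are allowed orderings of distinct edges. Let it begin with the node $T_0$ and finish with the node $T_1$. The boundaries of the unused edges add up to $[T_0]-[T_1]$.

If $T_0\ne T_1$, this sum has negative inner product with $[T_1]$. Then an allowed ordering of some unused edge starts at $T_1$, and we can lengthen the string. So $T_0=T_1$, the string closes up into a cycle, and the boundaries of the unused edges add up to $0$.

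Suppose that an allowed ordering of an unused edge starts or ends at a node $T$ on the cycle. Taking inner products with $[T]$, we find such an ordering that starts at $T$. Opening the cycle at $T$ then gives a longer string, which is impossible. Hence the nodes on the cycle and their reversals form a set closed under linking. This set contains every node, and so no edge is unused.
\end{proof}

\section{Potentials}\label{potentials}
In this section we show that potentials are exactly the obstructions to signed cycles.

\subsection{Examples}\label{examples}
Let $g$ be any function from the symbols to $\Z_k$. Its restrictions to the edges form a potential with total $\sum_x g(x)\deg(x)$. These totals all vanish if and only if $k$ divides every degree.

There may be other potentials. Let $k=3$, let $t\ge6$ be a multiple of $3$, and let $n>4t$. Let $H$ consist of the triples $\{x,x+p,x+q\}$ in $\Z_n$ with $0<p<q\le t$ and $(p,q)\ne(1,t)$. This family is connected and all its degrees are divisible by $3$. It is $t$-thick, since the translates of $\{0,\dots,t-1\}$ and of $\{0,2,3,\dots,t\}$ are cliques.

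Write each edge with $0\le x<n$, and give its symbol $x+u$ the value $1$ if $x+u\ge n$ and the value $0$ otherwise. This is a potential. The edges of type $(p,q)$ contribute $p+q$ to its total, which is therefore
$$\tfrac12(t-1)t(t+1)-(t+1)\equiv-1\pmod 3.$$
By the next lemma, $H$ has no ucycle, however large $t$ is.

\subsection{Properties}
We will use the following identity, valid for any function $f$ with $kf=0$:
\begin{equation}\label{shift}
\sum_{i=1}^{k-1}i\,f(x_{i+1})-\sum_{i=1}^{k-1}i\,f(x_i)=-\sum_{i=1}^kf(x_i).
\end{equation}

\begin{lem}\label{necessary}
If $H$ has a signed cycle, then every potential on $H$ has total $0$.
\end{lem}
\begin{proof}
For a node $T=x_1\cdots x_{k-1}$ put $\varphi(T)=\sum_i i\,f_e(x_i)$, where $e$ is an edge containing its symbols. Another choice of $e$ changes this sum by $t\,k(k-1)/2$, where $t$ is even if $k$ is even. So $\varphi(T)$ is well defined in $\Z_k$. Since $\varphi(\overline T)=-\varphi(T)$, it extends to a homomorphism on $\Z^{\N}$. By (\ref{shift}), its value on the boundary of any integral unit weighting of $H$ is minus the total.
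\end{proof}

For a set $E$ of edges, let $\Lambda(E)$ be the group of boundaries of integral null weightings of $E$. A \textbf{character} of $E$ is a homomorphism into $\R/\Z$, defined on the group generated by the vectors $[T]$ for nodes $T$ of $E$, that vanishes on $\Lambda(E)$. An element of that group lies in $\Lambda(E)$ if and only if every character vanishes on it.

\begin{lem}\label{characters}
Let $|K|\ge3k$ and $a\in K$. The characters of $P_k(K)$ are the maps
$$\varphi[x_1\cdots x_{k-1}]=\gamma+\sum_{i=1}^{k-1}i\,f(x_i),$$
where $\gamma\in\R/\Z$ and $f:K\to\R/\Z$ satisfy $2\gamma=0$, $kf=0$ and $f(a)=0$. Both $f$ and $\gamma$ are determined by $\varphi$.
\end{lem}
\begin{proof}
Such a map changes sign under reversal, and it is a character by (\ref{shift}). Exchanging $x_1$ and $x_2$ recovers $f(x_1)-f(x_2)$ from $\varphi$, which proves uniqueness.

Now let $\varphi$ be any character. The value $w(e)=\varphi(\partial\pi)$ is the same for all orderings $\pi$ of an edge $e$, and summing over rotations gives $kw(e)=0$. Let $U$ be a string of $k-2$ distinct symbols, let $x,y,z$ be distinct symbols outside it, and let $S$ consist of $z$ and the symbols of $U$. Then
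$$\varphi[x\cdot U]-\varphi[y\cdot U]=w(S\cup\{y\})-w(S\cup\{x\}).$$
The left side does not involve $z$. So the right side is unchanged when any one symbol of $S$ is replaced, and it is therefore a function $D(x,y)$ of $x$ and $y$ alone.

Put $D(x,x)=0$. Using a common $S$ we get $D(x,y)+D(y,a)=D(x,a)$. So $f(x)=D(x,a)$ satisfies $D(x,y)=f(x)-f(y)$, $kf=0$ and $f(a)=0$. It follows that $w(e)+\sum_{x\in e}f(x)$ takes equal values on adjacent edges, and so equals a constant $w_0$.

By (\ref{shift}), the quantity $\gamma(T)=\varphi[T]-\sum_i i\,f(x_i)$ increases by $w_0$ from the start to the end of every ordering. Given two nodes $T$ and $T'$, follow the strings $T\cdot W\cdot T'$, where $W$ consists of either $k-1$ or $k$ further symbols. This gives
$$\gamma(T')-\gamma(T)=(2k-2)w_0=(2k-1)w_0.$$
Hence $w_0=0$ and $\gamma$ is constant. Finally, $\varphi[T]+\varphi[\overline T]=0$ gives $2\gamma=0$.
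\end{proof}

\begin{lem}\label{sufficient}
If $H$ is $3k$-thick and every potential has total $0$, then $H$ has a signed cycle.
\end{lem}
\begin{proof}
Take any arrangement $\omega$ of $H$. We need $\partial\omega\in\Lambda(H)$, so let $\varphi$ be a character of $H$. For each edge $e$, apply Lemma \ref{characters} to a clique of size $3k$ containing $e$. We obtain $f_e$ and $\gamma_e$ that describe $\varphi$ on the nodes of $e$.

If $k$ is even, adding $1/k$ to $f_e$ changes $\sum_i i\,f_e(x_i)$ by $1/2$, so we may assume that every $\gamma_e$ is $0$. If $k$ is odd, then $\gamma_e=k\varphi[T]$ for each node $T$ of $e$. In either case adjacent edges $e,e'$ have $\gamma_e=\gamma_{e'}$. Therefore $\sum_i i\,(f_e-f_{e'})(x_i)=0$ for every listing $x_1\cdots x_{k-1}$ of $e\cap e'$.

Exchanging $x_1$ and $x_2$ shows that $f_e-f_{e'}$ is a constant $t/k$ on $e\cap e'$. Then $t(k-1)/2$ is an integer, so $t$ is even if $k$ is even. Thus the $f_e$ form a potential, once $\frac1k\Z/\Z$ is identified with $\Z_k$. By (\ref{shift}), $\varphi(\partial\omega)$ is minus its total, which is $0$.
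\end{proof}

\section{Rounding}\label{rounding}
We need the Beck--Fiala theorem \cite{BF} in a form that also preserves expectations. See \cite{Ba} for general results of this kind.

\begin{lem}\label{round}
Suppose that finitely many choices are to be made. Each choice has its own finite set of options, with a probability distribution on it. Each option $o$ carries a vector $g(o)\in\R^D$ with $\|g(o)\|_1\le t$, where $t>0$. Then we can make all the choices at random, each with its given distribution, so that the sum of the chosen vectors always differs from its expectation by at most $2t$ in every coordinate.
\end{lem}
\begin{proof}
Let $p(o)$ be the given probabilities. We change $p$ in steps. Call $o$ \emph{open} if $0<p(o)<1$, and suppose that there are $F>0$ open options. A choice with an open option has at least two, so there are at most $F/2$ such choices. Call a coordinate $d$ \emph{heavy} if the sum of $|g(o)_d|$ over the open options exceeds $2t$. Fewer than $F/2$ coordinates are heavy.

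So there is a line through $p$ along which only open options vary, each choice keeps total probability $1$, and $\sum_o p(o)g(o)_d$ is constant for each heavy $d$. Move to one of the two points where this line leaves the unit cube, with probabilities that make the expected move zero. At least one option stops being open.

Repeat until no option is open. The expectation of $p$ has been preserved. Coordinate $d$ of $\sum_op(o)g(o)$ does not change while $d$ is heavy, and it changes by at most $2t$ in total afterwards.
\end{proof}

\section{Blocks}\label{blocks}

\subsection{Construction}
A \textbf{block} is a pair $Q=(R,A)$ of disjoint sets such that $|R|\le k$, $|A|\ge3k$, and $R\cup A$ is a clique. Its \textbf{level} is $|R|$. The \textbf{edges of $Q$} are the members of $P_k(R\cup A)$ that contain $R$. The other members form the \textbf{base} of $Q$.

A face or node within $R\cup A$ is \textbf{inner} if it contains all of $R$, and \textbf{outer} otherwise. The outer faces are exactly the faces of the base. For a weighting $z$ of the edges of $Q$, we let $\partial_Qz$ be $\partial z$ with the coordinates of the outer nodes set to $0$.

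\begin{lem}\label{partition}
Given integers $a_0\ge a_1\ge\dots\ge a_k\ge3k$, there is a $c$ with the following property. The edges of any $c$-thick family can be partitioned into the edge sets of blocks, such that each block of level $j$ has $|A|=a_j$, and every edge of its base belongs to a block of level less than $j$.
\end{lem}
\begin{proof}
For $j=0,1,\dots,k$ in turn, keep selecting blocks of level $j$ with $|A|=a_j$ for as long as possible, subject to two rules. No edge of the new block may belong to a block selected earlier, and every edge of its base must belong to a selected block of lower level. Color each edge with the level of its block, or with $\infty$ if it has none.

Let $e$ be an edge, and take a clique of size $c$ containing it. If $c$ is large, then $k$ applications of Ramsey's theorem give a set $A$ of $a_0$ further symbols in this clique with the following property. For each $F\subseteq e$, all the edges $F\cup A'$ with $A'\subseteq A$ have the same color $\chi(F)$.

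We claim that $\chi(F)\le|F|$ for all $F$. If not, take a minimal $F$ with $\chi(F)>|F|=j$, and take any $a_j$ symbols of $A$. Together with $F$ they form a block that could still have been selected at level $j$, a contradiction. In particular $\chi(e)\le k$, so $e$ belongs to a block.
\end{proof}

\subsection{Example}
Let $k=3$ and $R=\{r\}$. The edges of the block are the sets $\{r,x,y\}$ with $x,y\in A$, and its base is $P_3(A)$. The faces $\{r,x\}$ are inner and the faces $\{x,y\}$ are outer. For any $k$, a block of level $0$ is a clique and has no outer faces, while a block of level $k$ has one edge and no inner faces.

\subsection{Properties}
Throughout the rest of this section, $Q=(R,A)$ is a block.

\begin{lem}\label{base}
Let $z$ be an integral null weighting of the edges of $Q$ with $\partial_Qz=0$. Then $\partial z$ is the boundary of an integral null weighting of the base of $Q$.
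\end{lem}
\begin{proof}
If $R=\emptyset$, then $\partial z=0$. Otherwise $\partial z$ is supported on nodes of the base, and it suffices to show that every character $\varphi$ of the base vanishes on it.

The base is the union of the families $P_k\big((R\cup A)\setminus\{r\}\big)$ for $r\in R$. Fix $a\in A$ and apply Lemma \ref{characters} to each of them. By uniqueness, the resulting constants $\gamma$ are equal, and the functions $f$ agree wherever two of them are defined. They combine into one function on $R\cup A$; if $R=\{r\}$, we put $f(r)=0$. So $\varphi$ extends to a character of $P_k(R\cup A)$, and this extension vanishes on $\partial z$.
\end{proof}

\begin{lem}\label{reverse}
For each inner node $T\in\N$ there are
\begin{enumerate}
\item an integral null weighting $\sigma_{Q,T}$ of $P_k(R\cup A)$ with $\partial\sigma_{Q,T}=2k[T]$ and $\|\sigma_{Q,T}\|_1\le4k^2$, and
\item a null weighting $\lambda_{Q,T}$ of the edges of $Q$ with $\partial_Q\lambda_{Q,T}=[T]$ and $\|\lambda_{Q,T}\|_1\le2k$,
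\end{enumerate}
such that $\sum_T|\lambda_{Q,T}(\pi)|\le C/|A|$ for every ordering $\pi$.
\end{lem}
\begin{proof}
Let $T$ be any inner node, and let $W$ be a string of $k-1$ distinct symbols of $A$ that are not in $T$. The $2k-2$ windows of $\overline T\cdot W\cdot T$ are orderings, and their boundaries add up to $[T]-[\overline T]=2[T]$. Replace each window $\pi$ by $k\pi$ minus the sum of the $k$ rotations of $\pi$, and add the results. This gives $\sigma_{Q,T}$.

Base edges have no inner faces. So the restriction of $\sigma_{Q,T}$ to the edges of $Q$ is mapped to $2k[T]$ by $\partial_Q$. Divide this restriction by $2k$ and average over all $W$ to obtain $\lambda_{Q,T}$.

For an edge $e$ of $Q$, add up $|\lambda_{Q,T}(\pi)|$ over all orderings $\pi$ of $e$ and all inner nodes $T$, including those outside $\N$. By symmetry under the permutations of $A$, the sum is the same for every $e$. So it is at most $2k$ times the number of inner nodes divided by the number of edges, and this is at most $C/|A|$.
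\end{proof}

The next lemma sets aside a sparse collection of edges for making corrections. Suppose that $e=\{x_1,\dots,x_h\}$ and that $w_1,\dots,w_h$ are distinct symbols outside $e$. For $I\subseteq\{1,\dots,h\}$, let $\theta_I$ be the substitution that replaces $x_i$ by $w_i$ for each $i\in I$.

\begin{lem}\label{anchors}
Fix $1\le h\le k$, an integer $N\ge1$, and $\varepsilon>0$. If $|A|$ is large enough, there are a family $\B\subseteq P_h(A)$ and, for each $e\in\B$, $N$ strings $W$ of $k$ distinct symbols of $A\setminus e$, with the following properties.
\begin{enumerate}
\item For every $e\in P_h(A)$ we can choose $w_1,\dots,w_h$ so that $\theta_Ie\in\B$ for all $I\ne\emptyset$.
\item The $N|\B|$ families $P_h(e\cup W)\setminus\{e\}$ are pairwise disjoint, and they cover at most an $\varepsilon$ fraction of $P_h(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a=|A|$ and $p=a^{-1/2^{k+1}}$. Put each $h$-set in $\B$ independently with probability $p$. For a given $e$ there are $\lfloor a/h\rfloor-1$ disjoint candidates for $w_1,\dots,w_h$. They succeed independently, each with probability at least $a^{-1/2}$. By this and the Chernoff bound, we can fix $\B$ so that property 1 holds and every $(h-1)$-set lies in at most $2pa$ members. For $i<h$, every $i$-set then lies in at most $2pa^{h-i}$ members.

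For each $e\in\B$ choose $L=\lceil\log^2a\rceil$ strings $W$ independently and uniformly. An $h$-set that meets $e$ in $i<h$ symbols belongs to a given one of the resulting families with probability at most $Ca^{i-h}$. So the expected number of families containing any given $h$-set is at most $CpL=o(1)$.

The \emph{load} of an $(h-1)$-set is the number of members of the families that contain it, counted with multiplicity. It is a sum of independent variables bounded by $2k$, with mean $o(a)$. For any fixed $\eta>0$, the Chernoff bound shows that all loads are at most $\eta a$ with probability $1-o(1)$.

Now fix $e\in\B$ and reveal its strings last, one at a time. Call a string \emph{good} if its family is disjoint from all families revealed before it. As long as all current loads are at most $\eta a$, the next string fails to be good with probability at most $C\eta$. Indeed, its family has at most $4^k$ members, and each of them contains a random symbol that has at least $a-2k$ possible values once the others are known. Take $\eta$ with $C\eta\le1/2$.

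The probability that the final loads are at most $\eta a$ and $e$ has fewer than $N$ good strings is then at most $NL^N2^{-L}=o(a^{-h})$. So there is an outcome in which every $e\in\B$ has $N$ good strings, and we keep these. Their families are pairwise disjoint and cover at most $4^kN|\B|=o(a^h)$ sets.
\end{proof}

\subsection{The Block Theorem}
Call an arrangement of the edges of $Q$ \textbf{spanning} if it links all nodes of $Q$, in the case $R=\emptyset$, or if it links every inner node to some outer node, in the case $R\ne\emptyset$. Put $\delta=1/(2\cdot k!)$.

\begin{blockthm}
There is an $a^*=a^*(k)$ such that the following holds whenever $|A|\ge a^*$. Let $v_0$ be a unit weighting of the edges of $Q$ with all weights at least $\delta$. Suppose that $\beta=\partial_Qv_0$ also equals $\partial_Qs$ for some integral unit weighting $s$ of these edges. Then $v_0$ is a convex combination of spanning arrangements $\omega$ with $\partial_Q\omega=\beta$.
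\end{blockthm}
\begin{proof}
If $|R|=k$, every arrangement qualifies and there is nothing to prove. So let $h=k-|R|\ge1$. Let $\mathcal P$ be the polytope of nonnegative unit weightings $v$ with $\partial_Qv=\beta$. We will prove the following.

\textbf{Claim.} For each $v\in\mathcal P$ there is a random spanning arrangement $\omega\in\mathcal P$ with $\E\omega\ge(1-\delta)v$ in every coordinate.

The Claim implies the theorem. Let $\ell$ be a linear functional, maximized on $\mathcal P$ at $v^+$ and minimized at $v^-$. The Claim for $v^+$ gives $\E\omega=(1-\delta)v^++\delta w$ with $w\in\mathcal P$. Since $v_0\ge\delta v^-$, we also have $v_0=(1-\delta)w'+\delta v^-$ with $w'\in\mathcal P$. Hence
$$\ell(v_0)\le(1-\delta)\ell(v^+)+\delta\ell(v^-)\le\E\,\ell(\omega).$$
So no hyperplane strictly separates $v_0$ from the spanning arrangements in $\mathcal P$, and $v_0$ lies in their convex hull.

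We prove the Claim in five steps. The integer $N$ is chosen in Step 4, in terms of $k$ alone. No constant $C$ below depends on $N$.

\textbf{Step 1: Anchors and gadgets.} Identify the edges of $Q$ with $P_h(A)$ by deleting $R$. Take the structure of Lemma \ref{anchors} with $\varepsilon=\delta/2$, and apply a uniformly random permutation of $A$ to it. We call the members of $\B$ \emph{anchors}, and the $N$ families that belong to an anchor its \emph{gadgets}. Each edge lies in a gadget with probability at most $\delta/2$. We now condition on the permutation.

For any ordering $\pi$ of an edge $R\cup\{x_1,\dots,x_h\}$, and any further distinct symbols $w_1,\dots,w_h$ of $A$,
\begin{equation}\label{octa}
\partial_Q\pi=\sum_{I\ne\emptyset}(-1)^{|I|+1}\,\partial_Q(\theta_I\pi).
\end{equation}
To see this, note that the start of $\pi$, if it is inner, omits some $x_i$. Then $\theta_I\pi$ and $\theta_{I\cup\{i\}}\pi$ have the same start for every $I\not\ni i$, so the starts cancel in the alternating sum over all $I$. If the start of $\pi$ is outer, so is the start of every $\theta_I\pi$. The same reasoning applies to the ends.

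Using the substitutions from property 1 of Lemma \ref{anchors}, define a linear map by $\rho\pi=\sum_{I\ne\emptyset}(-1)^{|I|+1}\theta_I\pi$. It sends weightings of the edges of $Q$ to weightings of $\B$. It sends integral weightings to integral ones and null weightings to null ones. It multiplies $\|\cdot\|_1$ by at most $2^k$, and $\partial_Q\rho=\partial_Q$ by (\ref{octa}).

\textbf{Step 2: A first arrangement.} Let $v'=(1-\delta/2)v+(\delta/2)v_0$. This lies in $\mathcal P$ and has all weights at least $\delta^2/2$. A \emph{state} of a gadget is an arrangement of its edges. We identify the states of different gadgets of one anchor by matching their strings $W$ symbol by symbol.

Apply Lemma \ref{round} with one choice for each gadget and one for each edge outside the gadgets. The options are the arrangements $o$ of the gadget or edge, with the product distribution given by $v'$. The vector of $o$ is $\rho o$. For a gadget we append a single $1$, in a coordinate that records its anchor and its state. These vectors have $1$-norm at most $C$.

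We obtain a random arrangement $\omega_0$ with $\E\omega_0=v'$. It always satisfies $\|\rho(v'-\omega_0)\|_\infty\le C$, and every anchor always has at least
\begin{equation}\label{supply}
N(\delta^2/2)^{4^k}-C
\end{equation}
gadgets in each state.

\textbf{Step 3: A bounded correction.} The weightings $y^*=\rho(v'-\omega_0)$ and $y^0=\rho(s-\omega_0)$ of $\B$ are null, and $\partial_Q$ maps both to $\beta-\partial_Q\omega_0$. The first is bounded and the second is integral. We now find one that is both.

Fix an ordering $\pi_e$ of each anchor $e$. A \emph{move} is a difference $\mu=\pi-\pi_e$, where $\pi$ is another ordering of $e$. The moves form a basis for the null weightings of $\B$, so we can write $y^0-y^*=\sum_\mu d_\mu\mu$. Let $\sigma$ be the linear map that sends $[T]$, for each inner $T\in\N$, to the restriction of $\sigma_{Q,T}$ to the edges of $Q$. Put
$$\kappa_\mu=2k\mu-\rho\sigma(\partial_Q\mu).$$
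This is an integral null weighting of $\B$ with $\partial_Q\kappa_\mu=0$ and $\|\kappa_\mu\|_1\le C$. Since $\partial_Q(y^0-y^*)=0$, we have $\sum_\mu d_\mu\kappa_\mu=2k(y^0-y^*)$.

Apply Lemma \ref{round} with one choice for each $\mu$. It has the two vectors $0$ and $\kappa_\mu$, and the probability of the second is the fractional part of $d_\mu/(2k)$. We obtain integers $t_\mu$ with
$$\Big\|\sum_\mu\Big(\frac{d_\mu}{2k}-t_\mu\Big)\kappa_\mu\Big\|_\infty\le C.$$
Let $y=y^0-\sum_\mu t_\mu\kappa_\mu$. The sum just displayed is $y-y^*$. So $y$ is an integer combination of moves, with coefficients at most $C$ in absolute value, and $\partial_Qy=\beta-\partial_Q\omega_0$.

\textbf{Step 4: Making the correction.} Let $\mu=\pi-\pi_e$ be a move, and take a gadget of $e$. Define $\theta_I$ using the first $h$ symbols of its string $W$. The sets $\theta_Ie$ with $I\ne\emptyset$ are distinct edges of the gadget. Suppose that its state orders $\theta_Ie$ as $\theta_I\pi_e$ when $|I|$ is odd, and as $\theta_I\pi$ when $|I|$ is even. Exchange $\theta_I\pi_e$ and $\theta_I\pi$ on each of these edges. By (\ref{octa}), this adds $\partial_Q\mu$ to the value of $\partial_Q$. Starting from the opposite state subtracts $\partial_Q\mu$.

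We can therefore add $\partial_Qy$ by altering at most $C$ gadgets of each anchor. Choose $N$ so that (\ref{supply}) exceeds this number. Then the required gadgets are available, and each anchor keeps an unaltered gadget in every state. The result is an arrangement $\omega$ with $\partial_Q\omega=\beta$.

It agrees with $\omega_0$ outside the gadgets. Averaging over the permutation of Step 1 gives $\E\omega\ge(1-\delta/2)v'\ge(1-\delta)v$.

\textbf{Step 5: The arrangement is spanning.} Every inner face lies in an anchor. Indeed, it has the form $e\setminus\{x_i\}$ for an edge $e$ of $Q$, and so it lies in $\theta_{\{i\}}e$, with the substitutions of property 1.

Suppose that $R\ne\emptyset$. Let $T$ be an inner node of an anchor, and let $W$ be the string of one of its gadgets. Consider the windows of $T\cdot W$, up to the first one that ends at an outer node. They are orderings of distinct edges of the gadget, so some state contains them all. Since $\omega$ has a gadget of this anchor in that state, it links $T$ to an outer node.

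Suppose that $R=\emptyset$. For any two nodes $T,T'$ of an anchor, the windows of $T\cdot W\cdot T'$ are orderings of distinct edges of the gadget, because they meet $W$ in distinct nonempty sets. So $\omega$ links all nodes of any one anchor. Two faces $e\setminus\{x_i\}$ and $e\setminus\{x_j\}$ of an arbitrary edge $e$ lie in the anchors $\theta_{\{i\}}e$ and $\theta_{\{j\}}e$. Both of these are adjacent to the anchor $\theta_{\{i,j\}}e$. So $\omega$ links all nodes of $e$, and since $P_k(A)$ is connected, it links all nodes of $Q$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
We prove the following more detailed statement.

\begin{main}
For every $k\ge3$ there is a $c\ge3k$ such that the following are equivalent for every $c$-thick family $H$ of $k$-sets.
\begin{enumerate}
\item $H$ has a ucycle.
\item $H$ is connected and every potential on $H$ has total $0$.
\item $H$ is connected and has a signed cycle.
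\item $H$ has a ucycle in which every node or its reversal occurs.
\end{enumerate}
\end{main}

Clearly 4 implies 1, and 1 implies 3. Conditions 2 and 3 are equivalent by Lemmas \ref{necessary} and \ref{sufficient}. A signed cycle is an integer solution of a linear system with $k!\,|H|$ unknowns, so for fixed $k$ its existence can be decided in polynomial time \cite{S}. It remains to show that 3 implies 4.

\subsection{Preliminaries}
Let $C_1$ and $C_2$ be sufficiently large constants depending only on $k$. Starting from $M_k=0$, choose integers $a_j$ for $j=k,k-1,\dots,0$ with
$$a_j\ge\max\{3k,\ a^*,\ C_1(M_j+1)\},\qquad M_{j-1}=M_j+C_2a_j^k,$$
and with $a_j\ge a_{j+1}$ for $j<k$. Take $c\ge3k$ from Lemma \ref{partition}, and partition $H$ into blocks as in that lemma. The constants $C$ below do not depend on $C_1$, $C_2$ or the $a_j$.

The \textbf{level} of an edge is the level of its block. The level of a node is the least level of an edge that contains its symbols. The outer nodes of a block of level $j$ are nodes of its base, so they have level less than $j$. Therefore a node of level $j$ is inner in every block of level $j$ in which it occurs. In particular, no node has level $k$. For each $T\in\N$, fix one such block $Q(T)$ and call it the \textbf{owner} of $T$.

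For a block $Q$ and an inner node $T\in\N$ of $Q$, let $\psi_{Q,T}=\partial\lambda_{Q,T}$. This vector is $[T]$ plus a vector supported on outer nodes of $Q$, and $\|\psi_{Q,T}\|_1\le4k$. Write $\psi_T=\psi_{Q(T),T}$.

The linear map $[T]\mapsto\psi_T$ on $\R^{\N}$ has the form $\mathrm{id}+Z$, where $Z$ strictly lowers levels. So it has the inverse $\Phi=\sum_{i=0}^{k-1}(-Z)^i$, and we have the following facts.
\begin{itemize}
\item[(a)] $\Phi\psi_T=[T]$.
\item[(b)] $\|\Phi b\|_1\le C\|b\|_1$ for every vector $b$.
\item[(c)] If $b$ is supported on nodes of level at most $j$, then $(\Phi b)(T)=b(T)$ for every $T\in\N$ of level $j$.
\end{itemize}
Informally, $(\Phi b)(T)$ is the imbalance that would arrive at $T$ if we cancelled $b$ fractionally, working down from the top level. We will keep these numbers bounded.

\subsection{Arranging One Level at a Time}

\begin{lem}\label{levels}
Suppose that $H$ has a signed cycle. For each $j=k,k-1,\dots,-1$ there is an arrangement of the edges of level greater than $j$, spanning on each of their blocks, whose boundary $b$ has the following properties.
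\begin{enumerate}
\item Some integral unit weighting $s$ of the edges of level at most $j$ has $\partial s=-b$.
\item $\|\Phi b\|_\infty\le M_j$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j=k$, take the empty arrangement and let $s$ be a signed cycle. Now assume the statement for some $j\ge0$. We will arrange the blocks of level $j$. In this proof $Q$ always denotes such a block, and $s_Q$ is the restriction of $s$ to its edges. Put $\beta_Q=\partial_Qs_Q$.

\textbf{Making the vectors $\beta_Q$ small.} Call $(Q,T)$ a \emph{free pair} if $T\in\N$ is an inner node of $Q$ and $Q\ne Q(T)$. For a free pair, $\sigma_{Q,T}-\sigma_{Q(T),T}$ is an integral null weighting with boundary $0$. It is supported on edges of level at most $j$. Adding it to $s$ increases $\beta_Q(T)$ by $2k$, and it does not change the corresponding number for any other free pair. So we may set these numbers to any values in their residue classes modulo $2k$, while keeping property 1.

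For each free pair, let $r\in\{0,\dots,2k-1\}$ be the residue of $\beta_Q(T)$. Let $\xi_{Q,T}$ be a choice between $r$ and $r-2k$, with the distribution that has mean $0$. Apply Lemma \ref{round} with the vectors $\xi_{Q,T}\Phi\psi_{Q,T}$, which have $1$-norm at most $C$ by (b). We obtain values for which
$$d=\sum_{(Q,T)\text{ free}}\xi_{Q,T}\,\psi_{Q,T}\qquad\text{satisfies}\qquad\|\Phi d\|_\infty\le C.$$
Modify $s$ so that $\beta_Q(T)=\xi_{Q,T}$ for every free pair.

The remaining coordinates of the vectors $\beta_Q$ are the numbers $\beta_{Q(T)}(T)$ with $T$ of level $j$. For such a node, all contributions to $(\partial s)(T)=-b(T)$ come from blocks of level $j$ in which $T$ is inner. The blocks other than $Q(T)$ contribute $d(T)$. Both $b=-\partial s$ and $d$ are supported on nodes of level at most $j$, so (c) gives
\begin{equation}\label{owner}
\beta_{Q(T)}(T)=-b(T)-d(T)=-\big(\Phi(b+d)\big)(T).
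\end{equation}
Hence $\|\beta_Q\|_\infty\le M_j+C$ for every $Q$.

\textbf{A fractional solution.} Let $u_Q$ be the uniform weighting of the edges of $Q$, and let
$$v_Q=u_Q+\sum_T\beta_Q(T)\,\lambda_{Q,T},$$
where $T$ runs over the inner nodes of $Q$ in $\N$. This is a unit weighting with $\partial_Qv_Q=\beta_Q=\partial_Qs_Q$. By Lemma \ref{reverse} and the choice of $C_1$, all its weights are at least
$$\frac1{k!}-\frac{C(M_j+1)}{a_j}\ge\delta.$$
Moreover,
$$b+\sum_Q\partial v_Q=b+d+\sum_{T\text{ of level }j}\beta_{Q(T)}(T)\,\psi_T .$$
By (a) and (\ref{owner}), the image of this vector under $\Phi$ is $\Phi(b+d)$ with its coordinates of level $j$ set to $0$. So
\begin{equation}\label{mean}
\Big\|\Phi\Big(b+\sum_Q\partial v_Q\Big)\Big\|_\infty\le M_j+C.
\end{equation}

\textbf{Choosing the arrangements.} By the Block Theorem, each $v_Q$ is the mean of a distribution on spanning arrangements $\omega_Q$ with $\partial_Q\omega_Q=\beta_Q$. Apply Lemma \ref{round} with one choice for each $Q$ and with the vectors $\Phi\partial\omega_Q$. A block of level $j$ has at most $a_j^k$ edges, so by (b) these vectors have $1$-norm at most $Ca_j^k$. By (\ref{mean}), we can choose the $\omega_Q$ so that the new boundary $b'=b+\sum_Q\partial\omega_Q$ satisfies
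$$\|\Phi b'\|_\infty\le M_j+C+Ca_j^k\le M_{j-1}.$$
This is property 2 for $j-1$.

Finally, each $\omega_Q-s_Q$ is integral and null, and $\partial_Q$ maps it to $0$. By Lemma \ref{base}, it has the same boundary as an integral null weighting $z_Q$ of the base of $Q$. Then
$$s'=s-\sum_Qs_Q-\sum_Qz_Q$$
is an integral unit weighting of the edges of level less than $j$. Its boundary is $-b-\sum_Q\partial\omega_Q=-b'$. This is property 1 for $j-1$.
\end{proof}

\subsection{Obtaining a Single Cycle}
\begin{proof}[Proof that 3 implies 4]
Lemma \ref{levels} with $j=-1$ gives an arrangement $\omega$ of $H$ that has boundary $0$ and is spanning on every block.

We show by induction on the level that $\omega$ links all nodes of any one block. For level $0$ this is the definition of spanning. The base of a block $(R,A)$ of higher level is connected, since the symbols of $R$ in a base edge can be replaced one at a time by symbols of $A$. By induction, $\omega$ links all nodes of each base edge. So it links all outer nodes of the block, and each inner node is linked to one of these.

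In particular, $\omega$ links all nodes of any one edge. Since $H$ is connected, it links all nodes of $H$. Lemma \ref{euler} completes the proof.
\end{proof}

\subsection{The Corollaries}
Suppose that $H$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] Any two edges containing a given pair of symbols are joined by a chain of adjacent edges that all contain this pair.
\end{itemize}
Then for any potential, the difference $\alpha(x,y)=f_e(y)-f_e(x)$ does not depend on the edge $e$ containing $x$ and $y$. It satisfies
\begin{equation}\label{cocycle}
\alpha(x,y)+\alpha(y,z)=\alpha(x,z)
\end{equation}
whenever $x,y,z$ lie in a common edge.

Suppose further that $\alpha(x,y)=g(y)-g(x)$ for some function $g$. Then each $f_e$ differs from $g$ by a constant. Since $|e|=k$, the total is $\sum_xg(x)\deg(x)$, which is $0$ when $k$ divides all degrees. So for Corollaries \ref{dom} and \ref{complex} it is enough to check thickness, connectedness, $(*)$, and the existence of $g$.

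\begin{proof}[Proof of Corollary \ref{dom}]
Adding dominating symbols one at a time extends any edge to a clique of size $c$. In the same way, for any two edges $e,e'$ we find a set $A$ of $k$ further symbols such that $e\cup A$ and $e'\cup A$ are cliques. Replacing the symbols outside $e\cap e'$ one at a time by symbols of $A$, we pass from both $e$ and $e'$ to a common edge. This proves connectedness and $(*)$.

Given three symbols $x,y,z$, let $v$ dominate a $k$-set containing them. Any two of the three lie in an edge together with $v$. So $\alpha(x,y)=\alpha(v,y)-\alpha(v,x)$, and likewise for the other two pairs. Thus $\alpha$ is defined on all pairs and (\ref{cocycle}) holds for all triples. We may take $g(x)=\alpha(x_0,x)$ for any fixed symbol $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
Let $W$ be a string of $k$ distinct symbols from $[n]\setminus[m]$. The windows of the cyclic string $S\cdot W$ are distinct $k$-sets, because those not contained in $S$ meet $W$ in distinct nonempty sets. Let $H$ consist of the remaining $k$-subsets of $[n]$. All its degrees are divisible by $k$.

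More than $c$ symbols do not occur in $S\cdot W$. So every set of at most $c$ symbols is dominated in $H$ by one of them. By Corollary \ref{dom} and condition 4 of the Main Theorem, $H$ has a ucycle $D$ that, after a rotation and perhaps a reversal, begins with the first $k-1$ symbols of $S$. The windows of the cyclic string $S\cdot W\cdot D$ are those of $S\cdot W$ together with those of $D$; this is Rudoy's sum of two cycles \cite{Ru}. So it is a ucycle on $P_k([n])$ that begins with $S$.

For the last assertion, let $d>c+k$ be a multiple of $k$, and let $n$ run through $d+1,2d+1,\dots$. These values are prime to $k$, so $k\binom nk=n\binom{n-1}{k-1}$ gives the divisibility condition. Corollary \ref{dom} gives a ucycle for $n=d+1$. To pass from one value of $n$ to the next, let $S$ be the current ucycle followed by its first $k-1$ symbols.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complex}]
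Let $H$ be the family of simplices with $k$ vertices. The facets of $X$ are cliques, so $H$ is $c$-thick. Let $P$ be empty or a $1$-simplex. The edges of $H$ that contain $P$ and lie in one facet form a connected family. Two facets that contain $P$ and differ in one vertex share such an edge. So strong connectedness gives both the connectedness of $H$ and $(*)$.

Every triangle of $X$ lies in an edge of $H$, so $\alpha$ is a cocycle by (\ref{cocycle}). Since $H^1(X;\Z_k)=0$, it is a coboundary, which provides $g$.
\end{proof}

\section{Future Directions}

\subsection{The Size of the Cliques}
Our constant $c(k)$ comes from Ramsey's theorem and is enormous. In particular, the proof does not determine the least $n$ from which the conclusion of Chung, Diaconis, and Graham holds. Stevens et al.\ \cite{St} showed that it fails for $n=k+2$, and it has been suggested that it holds from $n=k+3$ on; see \cite{CHHM}. We have not been able to settle this. It would already be interesting to know whether $c(k)$ can be taken polynomial in $k$.

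\subsection{Weaker Local Conditions}
The families treated in \cite{PS,LPS} need not be thick, so those results and ours do not imply each other. One may ask whether cliques can be replaced by complete $k$-partite families with large parts, with signed cycles as the criterion and a suitable notion of connectedness. The identity (\ref{octa}) survives in that setting. Lemma \ref{reverse} does not, because a node need not be reachable from its reversal.

\subsection{Other Combinatorial Families}
Rudoy \cite{Ru} points to families of $k$-multisets, such as those with a prescribed number of distinct symbols; see also \cite{HJZ}. For multisets a node can equal its own reversal, so the boundary group acquires torsion. We do not know the right analogue of the Main Theorem for these families.

\end{document}
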